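# Uniqueness of μ-cscK metrics, and their existence on all toric manifolds for large λ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mu^\lambda$-cscK metrics in any Kähler class of any compact Kähler manifold are unique modulo automorphisms, vector field included, for all $\lambda$ below a strictly positive threshold. This proves a conjecture of Inoue and extends it beyond the conjectured range $\lambda\le0$. On toric manifolds with $\lambda\gg0$, we show that the critical points of the μ-volume correspond bijectively to the faces of the moment polytope, and that every face carrying an extremal metric produces a $\mu^\lambda$-cscK metric. Hence every Kähler class on every toric manifold contains such metrics. Finally, we show that minimizers of the μ-volume need not be unique for $\lambda\le 0$.

## 1. Introduction

### Setting

Let $X$ be a compact connected Kähler manifold of dimension $n\ge1$, and let $\Omega$ be a Kähler class. Let $G$ be the identity component of the reduced automorphism group, and $T\subset G$ a maximal compact torus with Lie algebra $\mathfrak t$. Write $s$ for half the Riemannian scalar curvature, and $\Delta=d^*d$. A Hamiltonian Killing field $\xi$ has a potential $\theta_\xi$, defined up to a constant by $d\theta_\xi=2i_\xi\omega$.

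Following Inoue [I1], a metric $\omega\in\Omega$ is *$\mu^\lambda_\xi$-cscK* if
$$s+\Delta\theta_\xi-\tfrac12|d\theta_\xi|^2-\lambda\theta_\xi=\text{constant}.\tag{1}$$
We then call $(\omega,\xi)$ a *$\lambda$-solution*. The field $\xi$ is part of the unknown. We call a solution *$T$-invariant* if $\omega$ is $T$-invariant and $\xi\in\mathfrak t$.

For a $T$-invariant $\omega\in\Omega$ and $\eta\in\mathfrak t$, let $\nu_\eta$ be the probability measure proportional to $e^{\theta_\eta}\omega^n$. Put
$$U(\eta)=\int\big(s+\tfrac12|d\theta_\eta|^2\big)d\nu_\eta,\qquad S(\eta)=\int\log\frac{d\nu_\eta}{d\nu_0}\,d\nu_\eta,\qquad W^\lambda=U-\lambda S .$$
Up to an additive constant, $W^\lambda$ is the logarithm of the μ-volume $\mathrm{Vol}^\lambda$ of [I1].

### Previously known results

*Uniqueness.*

- Inoue [I1, Theorem B] proved that $W^\lambda$ has a unique critical point for $\lambda\ll0$. He suspected that the threshold $\lambda_{\rm freeze}$ for this uniqueness is always positive (see also [I2]).
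- Lahdili [L2] proved uniqueness of the metric modulo automorphisms for *fixed* $\xi$.
- Inoue [I3, §1.1.2] conjectured that $\lambda$-solutions are unique modulo automorphisms for every $\lambda\le0$. For rational classes he proved that $\xi$ is then a global minimizer of $W^\lambda$. This reduced the conjecture to the uniqueness of global minimizers.
- He proved the conjecture for toric manifolds [I4, Theorem 1.6].

*Existence.*

- If $\Omega$ contains an extremal metric, then $\lambda$-solutions exist for $|\lambda|\gg0$ [I1, Theorem D]. There are explicit solutions on $\mathbb P^1$ and on ruled surfaces [I1, §6], and Hallam [Ha] has a blow-up construction.
- For fixed $\xi$, existence is equivalent to coercivity or to suitable stability conditions, by Han–Liu [HL], Di Nezza–Jubert–Lahdili [DJL] and Boucksom–Jonsson [BJ]. These criteria do not say whether any $\xi$ satisfies them.

### New results

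**Theorem 1.** *For every $(X,\Omega)$ there is $\lambda_0>0$ such that the following hold for all $\lambda\in(-\infty,\lambda_0)$.*

*(a) The field of a $T$-invariant $\lambda$-solution is the unique global minimizer of $W^\lambda$ on $\mathfrak t$.*

*(b) Any two $\lambda$-solutions in $\Omega$ differ by an element of $G$.*

*(c) For any $\lambda$-solution $(\omega,\xi)$, the connected group of Hamiltonian isometries preserving $\xi$ is a maximal compact subgroup of $G$.*

Part (b) contains Inoue's conjecture. Part (c) extends [I1, Theorem A(2)] past $\lambda=0$.

Now let $X$ be toric, with Delzant polytope $P=\{\ell_j\ge0\}$, where the $d\ell_j$ are primitive. Faces are nonempty, and $P$ itself counts as a face. For a face $F$, let $X_F\subset X$ be the corresponding toric submanifold, and let $\rho_F$ be the sum of those $\ell_j$ that vanish on $F$. Using the lattice measures $dx$ on $F$ and $d\sigma$ on $\partial F$, put
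$$L_F(f)=\int_{\partial F}f\,d\sigma-\int_F f\,\ell_F\,dx,$$
where $\ell_F$ is the affine function for which $L_F$ vanishes on affine functions. The face $F$ is *relatively K-unstable* if $L_F(f)<0$ for some continuous convex $f$.

**Theorem 2.** *Let $X$ be a compact toric manifold and $\Omega$ any Kähler class. For all sufficiently large $\lambda$ the following hold.*

*(a) The function $W^\lambda$ has exactly one critical point $\xi_F(\lambda)\in\mathfrak t$ for each face $F$, and no others. This point is nondegenerate of index $\dim F$, and*
$$\theta_{\xi_F(\lambda)}=-\lambda\rho_F+O(1),\qquad W^\lambda(\xi_F(\lambda))=-(\operatorname{codim}F)\,\lambda\log\lambda+O(\lambda).$$

*(b) If $\Omega|_{X_F}$ contains an extremal metric, then $\Omega$ contains a $\mu^\lambda_{\xi_F(\lambda)}$-cscK metric.*

*(c) If $F$ is relatively K-unstable, then $\Omega$ contains no such metric.*

The case $F=P$ of (b) is the toric case of [I1, Theorem D(3)] for $\lambda\gg0$. For vertices and edges the hypothesis of (b) is automatic, since $X_F$ is a point or $\mathbb P^1$. There are $\chi(X)$ vertices and $n\chi(X)/2$ edges. Moreover, the value $W^\lambda(\xi)$ of a solution is invariant under automorphisms, and by (a) it distinguishes vertices from edges. This gives:

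**Corollary.** *In every Kähler class of every compact toric manifold, for $\lambda\gg0$, at least $(1+\frac n2)\chi(X)$ distinct fields $\xi\in\mathfrak t$ admit $\mu^\lambda_\xi$-cscK metrics. They include all minimizers of $W^\lambda$. Solutions are never unique modulo $G$ in this range.*

The corollary applies in particular to toric manifolds without extremal metrics, such as those of [HSY].

The last result shows that the existence of a solution is essential in Theorem 1(a).

**Theorem 3.** *Let $\Sigma$ be a curve of genus $g\ge12$, let $D$ be a line bundle of degree one on $\Sigma$, and let $X=\mathbb P(\mathcal O\oplus(D\boxtimes D^{-1}))\to\Sigma\times\Sigma$. There is a Kähler class on $X$ with vanishing Futaki invariant such that $W^\lambda$ has at least two global minimizers for every*
$$\lambda>\lambda_*:=2-\frac{32g}{187}.$$
*In particular $\lambda_{\rm freeze}\le\lambda_*<0$.*

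Thus $\lambda_{\rm freeze}$ can be negative, and the conjecture cannot be proved by establishing uniqueness of minimizers in general. The example also answers negatively the Question in [I1, §3.3].

We do not determine the optimal $\lambda_0$. Theorem 2 leaves undecided those faces that are relatively K-semistable but carry no extremal metric.

## 2. Proof of Theorem 1

We use three known results.

**(K1)** [I1, §§2.1, 3.3], [L1]. The functions $U$ and $S$, and the norm $\|\eta\|=\max\theta_\eta-\min\theta_\eta$ on $\mathfrak t$, do not depend on the $T$-invariant metric in $\Omega$.

**(K2)** [I1, Theorem A(1)]. For a solution $(\omega,\xi)$, let $I$ be the compact connected group of Hamiltonian isometries preserving $\xi$. The connected centralizer $G_\xi$ of $\xi$ in $G$ is the complexification of $I$.

**(K3)** [L2, Theorem 2, with both weights $e^{\theta_\xi}$]. Two $T$-invariant $\lambda$-solutions with the same $\xi$ differ by an element of $G$ commuting with $T$.

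Every solution is $G$-equivalent to a $T$-invariant one. Indeed, $\xi$ generates a compact torus, so after conjugation $\xi\in\mathfrak t$. Then $T\subset G_\xi$, and by (K2) an element of $G_\xi$ conjugates $T$ into $I$.

Part (a) is trivial if $\mathfrak t=0$, so in proving it we assume $\mathfrak t\neq0$.

**Lemma 2.1.** *There are $\gamma>0$ and $r\ge1$ such that $U(\eta)\ge U(0)+2\gamma\|\eta\|-\gamma r$ for all $\eta\in\mathfrak t$.*

*Proof.* This is a uniform version of the radial estimate in [I1, §3.3]. Fix a $T$-invariant metric. For $\|\zeta\|=1$, normalize $\max\theta_\zeta=0$.

At a maximum point, the Hessian of $\theta_\zeta$ is negative semidefinite. It is nonzero, because a nonzero Killing field cannot have vanishing 1-jet. So $\Delta\theta_\zeta>0$ there. By compactness of $\{\|\zeta\|=1\}\times X$, there are $\delta,\gamma>0$, independent of $\zeta$, with $\Delta\theta_\zeta\ge4\gamma$ on $\{\theta_\zeta\ge-\delta\}$.

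The functions $\theta_\zeta$ are uniformly Lipschitz, so the volume of $\{\theta_\zeta\ge-\delta/2\}$ is bounded below. Hence $\nu_{t\zeta}\{\theta_\zeta<-\delta\}\le Ce^{-t\delta/2}$ for $t\ge0$. Integration by parts gives
$$\tfrac12\int|d\theta_{t\zeta}|^2d\nu_{t\zeta}=\tfrac t2\int\Delta\theta_\zeta\,d\nu_{t\zeta}\ge2\gamma t-C'.$$
Since $s$ is bounded, the lemma follows. ∎

Let $(\omega,\xi)$ be a $T$-invariant $\lambda$-solution. By (K1) we may compute $W^\lambda$ on *all* of $\mathfrak t$ using this particular metric. Put
$$E_\eta(\zeta)=\tfrac12\int|d\theta_\zeta|^2d\nu_\eta,\qquad H(\eta|\xi)=\int\log\frac{d\nu_\eta}{d\nu_\xi}\,d\nu_\eta\ge0 .$$
The next identity is the standard expansion of Perelman's functional about a critical function. The link between that functional and μ-cscK metrics is due to Inoue [I1, I3].

**Lemma 2.2.** *For all $\eta\in\mathfrak t$,*
$$W^\lambda(\eta)-W^\lambda(\xi)=E_\eta(\eta-\xi)-\lambda H(\eta|\xi).\tag{2}$$

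*Proof.* Normalize $\theta_\xi$ and $\theta_\eta$ by $\int e^\theta d\nu_0=1$, and let $c$ be the constant in (1). Substitute $s$ from (1) into $U(\eta)$, and use $\int\Delta\theta_\xi\,d\nu_\eta=\int\langle d\theta_\xi,d\theta_\eta\rangle d\nu_\eta$. This gives
$$W^\lambda(\eta)=c+\tfrac12\int|d\theta_\eta-d\theta_\xi|^2d\nu_\eta-\lambda\int(\theta_\eta-\theta_\xi)\,d\nu_\eta.$$
Taking $\eta=\xi$ shows that $c=W^\lambda(\xi)$. ∎

*Proof of (a).* For $\lambda\le0$, the right side of (2) is positive whenever $\eta\ne\xi$, which proves (a) in this range. Now put
$$\lambda_0=\frac{\gamma e^{-7r}}{2r}\le\gamma,$$
and let $0<\lambda<\lambda_0$. We need a lower bound for $E_\eta$ that does not depend on the unknown metric.

First we bound $\xi$. We have
$$S(\xi)+H(0|\xi)=\int\theta_\xi\,d\nu_\xi-\int\theta_\xi\,d\nu_0\le\|\xi\|.$$
So (2) with $\eta=0$ gives $U(\xi)\le U(0)+\gamma\|\xi\|$. By Lemma 2.1, $\|\xi\|\le r$, and therefore $W^\lambda(\xi)\le U(0)+\gamma r$. Since $S(\eta)\le\|\eta\|$, Lemma 2.1 now gives
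$$W^\lambda(\eta)-W^\lambda(\xi)\ge\gamma(\|\eta\|-2r)\qquad\text{for all }\eta\in\mathfrak t.\tag{3}$$

It remains to treat $\|\eta\|\le2r$. If $\|\zeta\|=4r$, then $\|\xi+\zeta\|\ge3r$, so (2) and (3) give $E_{\xi+\zeta}(\zeta)\ge\gamma r$. Also $\nu_{\xi+\zeta}\le e^{7r}\nu_\eta$, because $\|\xi+\zeta-\eta\|\le7r$. Thus $E_\eta(\zeta)\ge\gamma re^{-7r}$. By homogeneity,
$$E_\eta(\zeta)\ge\tfrac18\lambda_0\|\zeta\|^2\qquad\text{for all }\zeta\in\mathfrak t.$$
Take $\zeta=\eta-\xi$. Differentiating $H(\xi+t\zeta|\xi)$ in $t$ gives
$$H(\eta|\xi)=\int_0^1t\operatorname{Var}_{\nu_{\xi+t\zeta}}(\theta_\zeta)\,dt\le\tfrac18\|\zeta\|^2.$$
Hence $W^\lambda(\eta)-W^\lambda(\xi)\ge\frac18(\lambda_0-\lambda)\|\eta-\xi\|^2$, which proves (a).

*Proof of (b).* Move both solutions by elements of $G$ so that they become $T$-invariant. By (a) their fields coincide. Now apply (K3).

*Proof of (c).* Assume the solution is $T$-invariant, and let $K\supset I$ be a maximal compact subgroup of $G$. It is connected. By (K1), the Weyl group of $(K,T)$ preserves $W^\lambda$, so it fixes the unique minimizer $\xi$. Thus $\xi$ is central in the Lie algebra of $K$, and $K\subset G_\xi$. By (K2), $K=I$. ∎

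## 3. Toric manifolds: the critical points

### Preliminaries

We recall the Abreu–Guillemin formalism [Ap, Do]. A toric Kähler metric in $\Omega$ is given by a symplectic potential
$$u=\tfrac12\sum\ell_j\log\ell_j+(\text{a smooth function on }P),$$
whose restriction to the relative interior of each face has positive definite Hessian. The tensor $A=\frac12(\operatorname{Hess}u)^{-1}$ is smooth on $P$. On the facet $\{\ell_j=0\}$ it satisfies
$$A(d\ell_j,\cdot)=0,\qquad d\big(A(d\ell_j,d\ell_j)\big)=d\ell_j.\tag{4}$$
For functions $f$ on $P$,
$$s=-\sum\partial_a\partial_bA_{ab},\qquad\Delta f=-2\sum\partial_a(A_{ab}\partial_bf),\qquad\tfrac12|df|^2=A(df,df).$$
For smooth $f$ and $h$, integration by parts gives
$$\int_Ph\langle A,\operatorname{Hess}f\rangle=\int_{\partial P}fh\,d\sigma+\int_Pf\sum\partial_a\partial_b(hA_{ab}),\tag{5}$$
where $|d\ell_j\wedge d\sigma|$ is Lebesgue measure.

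At a vertex $v$, the facet functions $t_1,\dots,t_n$ vanishing at $v$ are lattice coordinates. Let $O_v$ be $P$ with the facets not containing $v$ removed. On compact subsets of $O_v$ we have $\operatorname{Hess}u\le C\operatorname{diag}(1/t_i)$. Therefore, on such subsets,
$$\langle A,\operatorname{Hess}f\rangle\ge C^{-1}\sum_it_i\,\partial^2_{t_i}f\qquad\text{for convex }f.\tag{6}$$

Identify $\xi\in\mathfrak t$ with the affine function $\theta=\theta_\xi$ on $P$, modulo constants. Put $Z=\int_Pe^\theta$, and let $\nu$ be the probability measure on $P$ with density $e^\theta/Z$. For affine $\theta$,
$$s+\Delta\theta-\tfrac12|d\theta|^2=-e^{-\theta}\sum\partial_a\partial_b(e^\theta A_{ab}).$$
Hence (5) gives $U=Z^{-1}\int_{\partial P}e^\theta d\sigma$. Define
$$L(f)=Z^{-1}\int_{\partial P}fe^\theta d\sigma-\int_Pf\,(c+\lambda\theta)\,d\nu,\tag{7}$$
with the constant $c$ chosen so that $L(1)=0$. Differentiation shows that $dW^\lambda(f)=L(f)$ for affine $f$. By (5), *every* toric metric in $\Omega$ satisfies
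$$L(f)=\int_P\langle A,\operatorname{Hess}f\rangle\,d\nu+\int_PfR\,d\nu,\qquad R:=s+\Delta\theta-\tfrac12|d\theta|^2-\lambda\theta-c.\tag{8}$$

We use the following existence criterion.

**(K4)** [DJL, Theorem 1.1 and Corollary 1.4]. Suppose $L$ vanishes on affine functions. Suppose also that, for some interior point $o$ and some $\delta>0$, we have $L(f)\ge\delta\int_Pf\,d\nu$ for all convex $f\in C^\infty(P)$ with $f\ge f(o)=0$. Then $\Omega$ contains a $\mu^\lambda_\xi$-cscK metric.

The hypothesis is uniform K-stability for the log-concave weight $e^\theta$ and the second weight $2(c+\lambda\theta)e^\theta$; see [DJ, §2.1] for equivalent forms. It also implies the version with $\int_{\partial P}f\,d\sigma$ on the right, because $L(f)\ge C^{-1}\int_{\partial P}f\,d\sigma-C\int_Pf\,d\nu$ for $f\ge0$.

### Coordinates along a face

Let $F$ have codimension $k$. Choose a vertex of $F$, and write its coordinates as $(y_1,\dots,y_k,x_1,\dots,x_{n-k})$, so that $F=P\cap\{y=0\}$. Then $\rho_F=\sum y_i$. Put $Q=\mathbb R_{\ge0}^k\times F$, and write $|z|=\sum z_i$ for $z\in\mathbb R^k_{\geq 0}$. When $F$ is a point, $dx$ is the unit mass.

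Call the facets not containing $F$ *side facets*. The function $\ell_j$ of a side facet is of one of two types: either it depends nontrivially on $x$, or it depends only on $y$ and is positive at $y=0$. Consequently, for $y\ge0$, the slice $F_y=\{x:(y,x)\in P\}$ differs from $F$ by a set of measure $O(|y|)$.

Let $\theta=-a\cdot y+b\cdot x$, with $b$ bounded and all $a_i\ge1$. Put $z_i=a_iy_i$. For any fixed polynomial $h(z,x)$,
$$a_1\cdots a_k\int_{\text{side facets}}|h|e^\theta d\sigma\le C\big(1+a_{\max}e^{-a_{\min}/C}\big),\tag{9}$$
where the last term is omitted if $k=0$.

To see this, note that $|h|e^\theta\le Ce^{-|z|/2}$. Parametrize a facet of the first type by $y$ and all but one of the $x_l$; it contributes $O(1)$. On a facet of the second type, $|z|\ge a_{\min}/C$. Parametrizing it by $x$ and all but one of the $y_i$ gives the last term in (9).

### Proof of Theorem 2(a)

*One critical point for each face.* Put $a=\lambda\alpha$ and $\psi(b)=\log\int_Fe^{b\cdot x}dx$. Substitute $y=z/\lambda$, and use the estimate on slices together with (9). For $(\alpha,b)$ near $(\mathbf 1,0)$ we get
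$$\lambda^kZ=\frac{e^{\psi(b)}}{\prod\alpha_i}+O(\lambda^{-1}),\qquad\lambda^{k-1}\int_{\partial P}e^\theta d\sigma=\Big(\sum\alpha_i\Big)\frac{e^{\psi(b)}}{\prod\alpha_i}+O(\lambda^{-1}).$$
The same estimates hold for derivatives in $(\alpha,b)$, since differentiation only inserts polynomial factors. Moreover,
$$S=(\alpha\cdot\partial_\alpha+b\cdot\partial_b)\log Z-\log Z+\log|P|.$$
Hence, in $C^2$ near $(\mathbf1,0)$,
$$\lambda^{-1}W^\lambda+k\log\lambda+\log|P|=\sum_i(\alpha_i-\log\alpha_i+1)+\psi(b)-b\cdot\nabla\psi(b)+O(\lambda^{-1}).$$

The limit function has a critical point at $(\mathbf1,0)$, with nondegenerate Hessian $\mathrm{Id}_k\oplus(-\operatorname{Hess}\psi(0))$. By the inverse function theorem, for large $\lambda$ there is exactly one critical point $\xi_F(\lambda)$ with $(\alpha,b)$ in a fixed small neighbourhood of $(\mathbf1,0)$. It is nondegenerate of index $n-k$, and $(\alpha,b)=(\mathbf1,0)+O(\lambda^{-1})$. Thus
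$$\theta_{\xi_F(\lambda)}=-\sum_i(\lambda+\tau_i)y_i+\lambda^{-1}\beta\cdot x,\qquad\tau=\tau(\lambda),\ \beta=\beta(\lambda)\ \text{ bounded}.\tag{10}$$
The stated asymptotics follow. Different faces give different points, since their functions $\rho_F$ have different sets of minima.

*No other critical points.* Consider any sequence of critical points $\theta$ with $\lambda\to\infty$. After passing to a subsequence, they all attain their maximum at the same vertex. In the coordinates at that vertex their coefficients are nonpositive, and we may assume that each coefficient converges or tends to $-\infty$. This defines a face $F$ for which
$$\theta=-a\cdot y+b\cdot x,\qquad a_i\to\infty,\qquad b\to b_\infty .$$

In the variables $z_i=a_iy_i$ and $x$, the measure $\nu$ converges, with all moments, to the probability measure on $Q$ proportional to $e^{-|z|+b_\infty\cdot x}dz\,dx$. If $k\ge1$, then (9) and dominated convergence give, for polynomials $h$,
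$$Z^{-1}\int_{\partial P}he^\theta d\sigma=\sum_ia_i\,e^{-\psi(b_\infty)}\int_{Q\cap\{z_i=0\}}h\,e^{-|z|+b_\infty\cdot x}+o(a_{\max}).$$
If $k=0$, the left side is $O(1)$.

The critical point equation says that, for every affine $f$,
$$Z^{-1}\int_{\partial P}\Big(f-\int f\,d\nu\Big)e^\theta d\sigma=\lambda\operatorname{Cov}_\nu(f,\theta).$$
For $f=z_i$ it reads $-a_i+o(a_{\max})=-\lambda(1+o(1))$. Applying this first to the largest $a_i$, and then to the others, gives $a_i/\lambda\to1$ for all $i$.

For $f=b_\infty\cdot x$ the left side is then $o(\lambda)$. So the limiting variance of $b_\infty\cdot x$ on $F$ is zero, and $b_\infty=0$.

Thus $(a/\lambda,b)\to(\mathbf1,0)$. This property does not depend on the chosen vertex of $F$: changing the vertex changes $a$ by $O(|b|)$ and changes $b$ linearly. So the subsequence eventually equals $\xi_F(\lambda)$. This proves (a). ∎

## 4. Toric manifolds: existence and nonexistence

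Fix $F$ and write $\rho=\rho_F$. Let $\theta$ be given by (10), and let $L_\lambda,\nu_\lambda,R_\lambda$ be the corresponding objects in (7) and (8). The functional $L_\lambda$ vanishes on affine functions.

From now on $z=\lambda y$, and $P_\lambda$ denotes $P$ in the coordinates $(z,x)$. The density of $\nu_\lambda$ on $P_\lambda$ lies between $C^{-1}e^{-|z|}$ and $Ce^{-|z|}$. It converges almost everywhere to the density of
$$d\nu_\infty=|F|^{-1}\mathbf 1_Q\,e^{-|z|}dz\,dx.$$
The limiting model is the product of $X_F$ with the Gaussian shrinking soliton on $\mathbb C^k$. We shall apply (8) with a single reference metric, independent of $\lambda$.

**Lemma 4.1.** *Every toric Kähler metric in $\Omega|_{X_F}$ is the restriction of a toric Kähler metric in $\Omega$ satisfying $A(d\rho,d\rho)\le\rho-\kappa\rho^2$ on $P$, for some $\kappa>0$.*

*Proof.* Assume $k\ge1$, since otherwise $\rho=0$. On a compact complex submanifold, every Kähler form in the restricted class extends to a Kähler form in $\Omega$ [CGZ, Proposition 2.1]. Averaging over $T$ gives a toric extension, with potential $u_0$ and tensor $A_0$.

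By (4), $A_0(d\rho,d\rho)\le\rho+C\rho^2$. So $A_0(d\rho,d\rho)^{-1}\ge\rho^{-1}-C$ in the interior. Take $u=u_0+\frac14(C+1)\rho^2$, which has the same restriction to $F$. Then $A^{-1}=A_0^{-1}+(C+1)\,d\rho\otimes d\rho$, and hence
$$A(d\rho,d\rho)^{-1}=A_0(d\rho,d\rho)^{-1}+C+1\ge\rho^{-1}+1.$$
Therefore $A(d\rho,d\rho)\le\rho-\rho^2/(1+\rho)$. ∎

Fix such a metric. Let $A_F=(A(dx_l,dx_m))|_{y=0}$ and $s_F$ be the tensor and the scalar curvature of its restriction to $X_F$.

**Lemma 4.2.**

*(i) For large $\lambda$, we have $\frac\kappa2|z|^2-C\le R_\lambda\le C(1+|z|^2)$ on $P_\lambda$.*

*(ii) Every sequence $\lambda\to\infty$ has a subsequence along which $R_\lambda$ converges pointwise on the interior of $Q$ to a function $R_\infty$ with*
$$\int_{\mathbb R^k_{\ge0}}R_\infty(z,x)\,e^{-|z|}dz=s_F(x)-\ell_F(x).$$

*(iii) For every smooth function $f=f(x)$ on $\mathbb R^{n-k}$, we have $L_\lambda(f)\to|F|^{-1}L_F(f)$.*

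*Proof.* By (4), there are smooth functions $q_{ij}=q_{ji}$ and $p_{il}$ on $P$ with
$$A(dy_i,dy_j)=\delta_{ij}y_i+y_iy_jq_{ij},\qquad A(dy_i,dx_l)=y_ip_{il}.$$
Put $q_i=q_{ii}+\sum_jq_{ij}$ and $p_i=\sum_l\partial_{x_l}p_{il}$. The $y_i$-component of the divergence of $A$ is $1+y_i(q_i+p_i)+O(\rho^2)$. So (10) gives the following identities on $P$, up to errors $O\big((1+|z|^2)/\lambda\big)$:
$$\Delta\theta=2\sum_i(\lambda+\tau_i)+2\sum_i(q_i+p_i)z_i,$$
$$-A(d\theta,d\theta)-\lambda\theta=-\tau\cdot z-\sum_{i,j}q_{ij}z_iz_j-\beta\cdot x.$$
With $c'=2\sum(\lambda+\tau_i)-c$, we obtain
$$R_\lambda=s+2\sum_i(q_i+p_i)z_i-\sum_{i,j}q_{ij}z_iz_j-\tau\cdot z-\beta\cdot x+c'+O\Big(\frac{1+|z|^2}{\lambda}\Big).\tag{11}$$
Since $\int R_\lambda\,d\nu_\lambda=L_\lambda(1)=0$, the constant $c'$ is bounded. By Lemma 4.1,
$$-\sum q_{ij}z_iz_j=\lambda^2\big(\rho-A(d\rho,d\rho)\big)\ge\kappa|z|^2.$$
This proves (i).

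Pass to a subsequence along which $\tau,\beta,c'$ converge. Then (11) converges, with $s$ and the functions $q_{ij},q_i,p_i$ evaluated at $(0,x)$. On $F$, the formula for the scalar curvature gives
$$s=s_F-\sum_i(q_i+2p_i).$$
For the measure $e^{-|z|}dz$, the mean of $z_i$ is $1$ and the mean of $z_iz_j$ is $1+\delta_{ij}$. So the mean of $2\sum(q_i+p_i)z_i-\sum q_{ij}z_iz_j$ is exactly $\sum(q_i+2p_i)$. These terms cancel, and
$$\int R_\infty\,e^{-|z|}dz=s_F-\ell$$
for some affine function $\ell(x)$.

For $f=f(x)$, apply (8), dominated convergence, and then (5) on $F$:
$$|F|\,L_\lambda(f)\to\int_F\big(\langle A_F,\operatorname{Hess}f\rangle+f(s_F-\ell)\big)dx=\int_{\partial F}f\,d\sigma-\int_Ff\ell\,dx.$$
The limit vanishes for affine $f$, so $\ell=\ell_F$. This proves (ii). It also proves (iii), because the limit does not depend on the subsequence. ∎

### Proof of Theorem 2(c)

Suppose $L_F(f)<0$ for a continuous convex $f$. By uniform approximation on $F$, we may take $f$ smooth and convex on $\mathbb R^{n-k}$. Lemma 4.2(iii) gives $L_\lambda(f)<0$ for all large $\lambda$.

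If a solution with field $\xi_F(\lambda)$ existed, (K2) would allow us to take it toric. Its function $R$ would vanish, so (8) would give $L_\lambda(f)\ge0$. This is a contradiction. ∎

### Proof of Theorem 2(b)

By Calabi's theorem [Ca], the extremal metric on $X_F$ may be taken toric. Apply Lemma 4.1 to it, so that $s_F=\ell_F$.

Choose $x_0$ in the relative interior of $F$, and let $o$ be the point $(z,x)=(\mathbf1,x_0)$. For large $\lambda$, the polytope $P_\lambda$ contains a fixed ball $B(o,r_0)$.

We verify (K4) by contradiction. The use of compactness for normalized convex functions goes back to Donaldson [Do] (see also [DJ]); here the domains and weights vary as well. If the hypothesis of (K4) fails for arbitrarily large $\lambda$, there are a sequence $\lambda\to\infty$ and smooth convex functions $f_\lambda$ with
$$f_\lambda\ge f_\lambda(o)=0,\qquad\int f_\lambda\,d\nu_\lambda=1,\qquad\limsup L_\lambda(f_\lambda)\le0.\tag{12}$$
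Pass to a subsequence as in Lemma 4.2(ii). By (8) and Lemma 4.2(i),
$$\int\langle A,\operatorname{Hess}f_\lambda\rangle\,d\nu_\lambda+\int|z|^2f_\lambda\,d\nu_\lambda\le C.\tag{13}$$

Convex functions bounded in $L^1_{\rm loc}$ have a locally uniformly convergent subsequence. So we may assume $f_\lambda\to f_\infty$ locally uniformly on the interior of $Q$. The limit is convex and satisfies $f_\infty\ge f_\infty(o)=0$.

**Step 1: boundary bounds.** Let $d\sigma_\lambda$ be the boundary measure of $P_\lambda$ determined by $dz\,dx$, with defining functions $z_i$ on the facets containing $F$ and $\ell_j(z/\lambda,x)$ on the side facets. It equals $\lambda^{k-1}d\sigma$ on the former and $\lambda^kd\sigma$ on the latter. We claim that, for every $M$ and all sufficiently large $\lambda$,
$$\int_{\partial P_\lambda\cap\{|z|\le M\}}f_\lambda\,d\sigma_\lambda\le C_M.\tag{14}$$

Recall that $Z$ is comparable to $\lambda^{-k}$. Since $c=2k\lambda+O(1)$, we have $c+\lambda\theta\le C\lambda$. So (7) and (12) give
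$$Z^{-1}\int_{\partial P}f_\lambda e^\theta d\sigma\le C\lambda.$$
This proves (14) on the facets $\{z_i=0\}$.

For the side facets, note that the sets $O_v$, with $v$ a vertex of $F$, cover $F$. Choose smooth functions $\varphi_v\ge0$, independent of $\lambda$ and compactly supported in $O_v$, whose sum is $1$ near $F$.

Let $(y,x')$ be the coordinates at $v$. The side facets meeting $O_v$ are the facets $\{x_l'=0\}$. Integrating twice by parts in $x_l'$ gives
$$\int_{\{x'_l=0\}}\varphi_vf_\lambda e^\theta d\sigma=\int_P\varphi_vx_l'\,(\partial_{x_l'}^2f_\lambda)\,e^\theta-\int_Pf_\lambda\,\partial_{x_l'}^2(\varphi_vx_l'e^\theta).$$
The derivative $\partial_{x_l'}\theta$ is taken with $y$ fixed, so it is bounded by (10). By (6), (12) and (13), the right side is at most $CZ$. For large $\lambda$ we have $\sum\varphi_v=1$ on $\{|z|\le M\}$. Summing over $v$ and $l$ proves (14).

**Step 2: no mass is lost.** Write the points of $P_\lambda$ as $w=o+t(w'-o)$, with $w'\in\partial P_\lambda$ and $0\le t\le1$. Convexity gives
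$$f_\lambda(w)\le f_\lambda(w'),\qquad\operatorname{dist}(w,\partial P_\lambda)\ge(1-t)r_0.$$
On the cone over a facet with defining function $\ell$, Lebesgue measure is $\ell(o)\,t^{n-1}dt\,d\sigma_\lambda(w')$, and $\ell(o)$ is bounded.

Let $\varepsilon\le r_0/2$. If $w$ satisfies $|z|\le M$ and lies within distance $\varepsilon$ of $\partial P_\lambda$, then $t\ge1-\varepsilon/r_0$ and $w'$ satisfies $|z|\le2M$. By (14), such points contribute at most $C_M'\varepsilon$ to $\int f_\lambda\,d\nu_\lambda$. By (13), the region $|z|>M$ contributes at most $C/M^2$.

For fixed $M$ and $\varepsilon$, and large $\lambda$, the remaining points lie in a fixed compact subset of the interior of $Q$. Letting $\lambda\to\infty$, then $\varepsilon\to0$, then $M\to\infty$, we obtain
$$\int_Qf_\infty\,d\nu_\infty=1.\tag{15}$$

**Step 3: $f_\infty$ does not depend on $z$.** On each compact subset of the interior of $Q$, inequality (6) reads
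$$\langle A,\operatorname{Hess}f_\lambda\rangle\ge C^{-1}\Big(\lambda\sum_i\partial_{z_i}^2f_\lambda+\sum_l\partial_{x_l}^2f_\lambda\Big).\tag{16}$$
By (13), $\partial_{z_i}^2f_\infty=0$ as distributions. The Hessian of $f_\infty$ is a positive semidefinite matrix of measures, so its whole $z_i$-row vanishes. Thus $\partial_{z_i}f_\infty$ is constant. The constant is zero because $f_\infty$ has an interior minimum. Hence $f_\infty=f_\infty(x)$.

**Step 4: $f_\infty=0$.** Apply Fatou's lemma to the nonnegative functions $f_\lambda(R_\lambda+C)$. Using (15), Step 3 and Lemma 4.2(ii), we get
$$\liminf\int f_\lambda R_\lambda\,d\nu_\lambda\ge\int_Qf_\infty R_\infty\,d\nu_\infty=\frac1{|F|}\int_Ff_\infty\,(s_F-\ell_F)\,dx=0.$$
By (8) and (12), it follows that $\int\langle A,\operatorname{Hess}f_\lambda\rangle\,d\nu_\lambda\to0$. By (16), the Hessian of $f_\infty$ vanishes.

So $f_\infty$ is a nonnegative affine function vanishing at an interior point, and therefore $f_\infty=0$. This contradicts (15). Hence (K4) applies for all large $\lambda$, and Theorem 2 is proved. ∎

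## 5. Proof of Theorem 3

Put $N=D\boxtimes D^{-1}$. The base has no nonzero holomorphic vector fields, and $H^0(N)=H^0(N^{-1})=0$. So $G=\mathbb C^*$ and $\mathfrak t\cong\mathbb R$.

Let $g_1,g_2$ be the constant curvature metrics of area $2\pi$ on the two factors, with Kähler forms $\omega_1,\omega_2$. Their Gauss curvature is $2-2g$. The Calabi ansatz [ACGT, §1] gives a Kähler metric
$$(2+x)g_1+(2-x)g_2+\frac{dx^2}{\Theta}+\Theta\,\vartheta^2$$
on $X$. Here $x\in[-1,1]$ is the moment map, $\Theta=1-x^2$, and $\vartheta$ is a connection form with $d\vartheta=\omega_1-\omega_2$. Let $\Omega$ be the class of this metric.

The volume form pushes forward to a multiple of $p\,dx$, where $p=4-x^2$. We have $|dx|^2=\Theta$ and
$$s=\frac{2-2g}{2+x}+\frac{2-2g}{2-x}-\frac{(p\Theta)''}{2p}=\frac{-8(g-1)-\frac12(p\Theta)''}{p}.$$
Take $\theta=tx$. Integrating by parts, with $(p\Theta)(\pm1)=0$ and $(p\Theta)'(\pm1)=\mp6$, gives $U(t)=B(t)/Z(t)$, where
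$$B(t)=6\cosh t-16(g-1)\frac{\sinh t}{t},\qquad Z(t)=\int_{-1}^1(4-x^2)e^{tx}dx.$$
Also $S(t)=tZ'(t)/Z(t)-\log(Z(t)/Z(0))$.

Both $U$ and $S$ are even. In particular $U'(0)=0$, so the Futaki invariant vanishes. We have
$$Z(0)=\tfrac{22}3,\qquad Z''(0)=\tfrac{34}{15},\qquad B(0)=6-16(g-1),\qquad B''(0)=6-\tfrac{16}3(g-1).$$
Therefore $S''(0)=Z''(0)/Z(0)=17/55$, and
$$\frac{U''(0)}{S''(0)}=\frac{B''(0)}{Z''(0)}-\frac{B(0)}{Z(0)}=2-\frac{32g}{187}=\lambda_*.$$
So $(W^\lambda)''(0)=\frac{17}{55}(\lambda_*-\lambda)$, and the origin is a strict local maximum for $\lambda>\lambda_*$.

As $|t|\to\infty$, we have $S(t)=O(\log|t|)$, while $U$ grows at least linearly by Lemma 2.1. So $W^\lambda$ attains its minimum. For $\lambda>\lambda_*$ it does so at some $t\neq0$, and hence also at $-t$. Finally, $\lambda_*\le-10/187$ for $g\ge12$. ∎

In this example, the invariant $\lambda_\infty(X,\Omega)$ of [I1, §3.3], the supremum of those $\lambda$ for which the origin is a local minimizer, equals $\lambda_*<0$. By Theorem 1(a), the class contains no $\mu^\lambda$-cscK metric for $\lambda_*<\lambda\le0$.
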